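\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\def\C{\mathbb C}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\sP{\mathsf P}\def\sd{\mathsf d}
\def\cC{\mathcal C}\def\cG{\mathcal G}\def\cL{\mathcal L}\def\fX{\mathfrak X}
\def\e{\varepsilon}\def\hn{h_{\rm nv}}\def\tl{\tilde\ell}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title[Equidistribution at the essential minimum]{Quantitative equidistribution at the essential minimum on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the quantitative equidistribution theorem of Favre and Rivera-Letelier to adelic heights whose essential minimum $\zeta$ is positive. For the Weil height on an arbitrary rational curve we obtain a dichotomy. Either small points fail to equidistribute, for a reason of Fekete--Szeg\H o type, or the orbits of height at most $\zeta+s$ and degree at least $1/s$ are equidistributed at every place with error $O((\log 1/s)^{-1/2})$. The Zhang--Zagier height belongs to the second case. A curve of degree four shows that this rate is optimal.
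\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article estimates the speed of equidistribution of algebraic numbers whose height approaches the essential minimum, without assuming that this minimum is zero or that its value is known.

Equidistribution of small points goes back to Szpiro--Ullmo--Zhang \cite{SUZ} and Bilu \cite{Bi}. Favre and Rivera-Letelier \cite{FRL} proved it with an error term, at all places, for adelic heights on the projective line. Error terms were later obtained on tori \cite{DNS} and for polarized dynamical systems \cite{Ya}. These results, like Yuan's theorem \cite{Yu}, require the essential minimum to equal the normalized height of the variety, which is a very restrictive condition.

Without that condition, equidistribution is understood for toric heights \cite{BPRS}, and Balla\"y and Sombra \cite{BS} have given a general sufficient condition for it. These statements are qualitative. As observed in \cite{BMQS}, the condition of \cite{BS} is also hard to verify when the essential minimum is unknown, as it is for $\hn(z)+\hn(1-z)$.

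We combine the energy method of \cite{FRL} with Smyth's method of auxiliary functions \cite{Sm}. By a theorem of Balla\"y \cite{Ba} (see also \cite{BMQS}), auxiliary functions come arbitrarily close to the essential minimum. We show that their exponents control the speed of equidistribution.

\subsection{Adelic heights and auxiliary divisors}
Let $K$ be a number field. For a place $v$, put $N_v=[K_v:\Q_v]/[K:\Q]$, and let $\sP_v$ be the Berkovich projective line over $\C_v$, which is the Riemann sphere when $v$ is infinite. Write $\tilde z=(z,1)$ and $\tilde\infty=(1,0)$. The chordal distance is
$$\sd_v(z,w)=\frac{|\tilde z\wedge\tilde w|_v}{\|\tilde z\|_v\|\tilde w\|_v},$$
with the Euclidean norm at infinite places and the maximum norm at finite ones. At finite places we extend it to $\sP_v$ as the spherical Hsia kernel \cite{BR}.

Let $\rho=(\rho_v)$ be an adelic measure with $\kappa$-H\"older potentials, $0<\kappa\le1$, in the sense of \cite{FRL}. There is a unique function $p_v$ such that
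$$G_v(z,w)=-\log \sd_v(z,w)+p_v(z)+p_v(w)$$
satisfies $\int G_v(z,w)\,d\rho_v(w)=0$ for all $z$. It is $\kappa$-H\"older, and it is zero for $v$ outside a finite set $S$ containing the infinite places. We write $G_v(z,m)$ and $G_v(m,m')$ for the integrals of $G_v$ against measures.

The letter $F$ always denotes a nonempty finite Galois-invariant subset of $\P^1(\overline K)$, and $[F]$ is the uniform probability measure on it. The height attached to $\rho$ is
$$h(F)=\sum_vN_v\int\big(\log\|\tilde z\|_v+p_v(z)\big)\,d[F](z),$$
and the height of a point is that of its orbit. Its essential minimum $\zeta$ is the infimum of the $t$ for which $\{h\le t\}$ is infinite. We say that $F$ is \emph{$s$-small} if
$$h(F)\le\zeta+s\qquad\text{and}\qquad \frac{\log(2|F|)}{|F|}\le s .$$
A sequence $(F_n)$ is \emph{small} if $|F_n|\to\infty$ and $h(F_n)\to\zeta$.

By a \emph{divisor} we mean a Galois-invariant finite sum $c=\sum c_a[a]$ of algebraic points with real coefficients $c_a\ge0$. We put $|c|=\sum c_a$ and $h(c)=\sum c_ah(a)$, and we call $c$ \emph{auxiliary} if $|c|=1$. In that case set
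$$u_{c,v}=G_v(\cdot,c)-\min G_v(\cdot,c),\qquad \zeta(c)=\sum_vN_v\min G_v(\cdot,c)-h(c).$$
The minimum is zero for $v\notin S$. If $F$ avoids the support of $c$, the product formula gives
\begin{equation}\label{e-smyth}
h(F)=\zeta(c)+\sum_vN_v\int u_{c,v}\,d[F].
\end{equation}
Thus $\zeta(c)\le\zeta$, which is Smyth's lower bound.

\begin{definition}
For $c_a>0$ put $\ell_a=\log(e/c_a)$. For $0<s\le1$ put
$$W_c(s)=\sum_a\min\Big\{\frac{c_a}s,\frac1{\ell_a}\Big\},\qquad W(s)=\sup W_c(s),$$
the supremum being over the auxiliary divisors with $\zeta(c)\ge\zeta-s$.
\end{definition}

\subsection{Main results}
Test functions are of class $\cC^1$, in the sense of \cite{FRL} at finite places. We write $\Lip(\varphi)$ for the chordal Lipschitz constant and $\|\varphi\|$ for the Dirichlet norm. At an infinite place $\|\varphi\|^2=\frac1{2\pi}\int|\nabla\varphi|^2$.

\begin{theorem}\label{T1}
There is a constant $C$, depending only on $\rho$, such that for all $0<s\le1$, all $s$-small sets $F,F'$, every place $v$ and every test function $\varphi$ on $\sP_v$,
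$$\Big|\int\varphi\,d([F]-[F'])\Big|\le \frac{C\|\varphi\|}{\sqrt{W(s)}}+\Lip(\varphi)\big(|F|^{-1/\kappa}+|F'|^{-1/\kappa}\big).$$
If $W$ is unbounded, all small sequences converge at $v$ to one measure $\mu_v$, and
\begin{equation}\label{e-main}
\Big|\int\varphi\,d([F]-\mu_v)\Big|\le \frac{C\|\varphi\|}{\sqrt{W(s)}}+\frac{\Lip(\varphi)}{|F|^{1/\kappa}}.
\end{equation}
If $\zeta=0$, then $W(s)=1/s$ and $\mu_v=\rho_v$.
\end{theorem}

Up to the constant, the case $\zeta=0$ is the quantitative theorem of \cite{FRL}, with the square roots restored in its corrigendum. When $\zeta>0$, the error term of that theorem does not tend to zero.

Theorem~\ref{T1} can be applied without knowing $\zeta$. Let $\phi:\P^1\to\P^n$ be a morphism of degree $d\ge1$ over $K$, and let $\hn$ be the naive height on $\P^n$. Up to an additive constant, $h_\phi=d^{-1}\hn\circ\phi$ is an adelic height with $\kappa=1$.

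\begin{theorem}\label{T2}
For the height $h_\phi$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] There are probability measures $\mu_v$ and a constant $C$ such that for all $0<s\le1/2$, every $s$-small set $F$, every place $v$ and every test function $\varphi$,
$$\Big|\int\varphi\,d([F]-\mu_v)\Big|\le \frac{C\|\varphi\|}{\sqrt{\log(1/s)}}+\frac{\Lip(\varphi)}{|F|}.$$
\item[(ii)] At each infinite place there are two small sequences with different limits.
\end{enumerate}
Case {\rm(ii)} occurs if and only if there is an auxiliary divisor $c$ with $\zeta(c)=\zeta$ for which the adelic set $(\{u_{c,v}=0\})_v$ has Cantor capacity greater than one relative to $\supp c$.
\end{theorem}

Cantor's capacity is recalled in \S\ref{S-cantor}. The simplest instance of (ii) is $\phi=[1:2:z]$.

\subsection{Examples}
The essential minimum $\zeta_{\rm ZZ}$ of the Zhang--Zagier height $h_{\rm ZZ}(z)=\hn(z)+\hn(1-z)$ is only known to lie between $0.248$ and $0.255$; see \cite{Za,BMQS}.

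\begin{corollary}\label{C-zz}
The Zhang--Zagier height is in case {\rm(i)}. In particular, there are a probability measure $\mu$ on $\P^1(\C)$ and a constant $C$ with the following property. If $0<s\le1/2$, and $\alpha\in\overline\Q$ has degree $N\ge1/s$ and height $h_{\rm ZZ}(\alpha)\le\zeta_{\rm ZZ}+s$, then its conjugates $\alpha_i$ satisfy, for every $\varphi$ of class $\cC^1$,
$$\Big|\frac1N\sum_i\varphi(\alpha_i)-\int\varphi\,d\mu\Big|\le\frac{C\Lip(\varphi)}{\sqrt{\log(1/s)}}.$$
\end{corollary}

One might expect a power of $s$ in Theorem~\ref{T2}. This is false: the stated rate is optimal, and the exponent $1/2$ is optimal even for one fixed test function.

\begin{theorem}\label{T3}
Let $K=\Q$, and let $\phi$ be the Segre product of
$$[1:3:6z^2-3]\qquad\text{and}\qquad[1:18:6z^2+6z-18].$$
Then $h_\phi$ is in case {\rm(i)}. There are $\alpha>0$ and a smooth function $\varphi_0$ such that, for every small enough $s$, one can find a nonconstant smooth $\varphi_s$ and arbitrarily large $s$-small Galois orbits $F$ with
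\begin{align*}
\int\varphi_s\,d([F]-\mu_\infty)&\ge\frac{\alpha\|\varphi_s\|}{\sqrt{\log(1/s)}},\\
\int\varphi_0\,d([F]-\mu_\infty)&\ge\frac{\alpha}{\sqrt{\log(1/s)}\,\log\log(1/s)}.
\end{align*}
\end{theorem}

We do not know whether the Zhang--Zagier height itself has a better rate. The constant in Theorem~\ref{T2} is not effective.

\subsection{Strategy of the proof}
A regularized small orbit is almost orthogonal, for the arithmetic intersection pairing, to the points of a good auxiliary divisor. We smear each such point $a$ at a scale that is a power of $c_a$. Positivity of the energy then forces the orbit to be close to a suitable average of the smeared points, which gives Theorem~\ref{T1}. Energy inequalities were combined with auxiliary functions in \cite{OSS}, for the purpose of bounding traces.

For Theorem~\ref{T2} we pass to a limit $c$ of increasingly good auxiliary divisors. If its support is finite, Cantor's theory applies. Otherwise we must show that about $T^2$ of its coefficients, at least, exceed $e^{-T}$. The tangential derivative of $u_{c,v}$ along the curves carrying $\rho_v$ is small where $u_{c,v}$ vanishes and large near the points of $c$. Its logarithm therefore provides test functions separating two measures that are close in energy. This leads to a Hardy inequality for the counting function of the coefficients. The first step of this argument follows Gonchar's idea that rapid rational approximation implies quasi-analyticity. We also borrow the ball construction of Jerrard and Sandier \cite[Ch.~4]{SS}.

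\subsection{Plan of the article}
Section~\ref{S2} contains the energy estimates, and Section~\ref{S3} proves Theorem~\ref{T1}. Theorem~\ref{T2} occupies Sections~\ref{S4} and~\ref{S5}. The examples are treated in Section~\ref{S6}.

\section{Energy and regularization}\label{S2}

For families of measures $m=(m_v)_{v\in S}$ put
$$\langle m,m'\rangle=\sum_{v\in S}N_vG_v(m_v,m'_v).$$
We use the following standard facts \cite{FRL,BR}. The kernel $G_v$ is lower semicontinuous and bounded below. If $\sigma$ is a difference of positive measures of finite energy and equal mass, then $\|\sigma\|_v^2:=G_v(\sigma,\sigma)$ is positive unless $\sigma=0$, and
\begin{equation}\label{e-cs}
\Big|\int\varphi\,d\sigma\Big|\le\|\varphi\|\,\|\sigma\|_v .
\end{equation}
At infinite places \eqref{e-cs} holds for all Lipschitz $\varphi$. For families we write $\|\sigma\|^2=\langle\sigma,\sigma\rangle$.

\subsection{Regularization}
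A \emph{radius} is a family $r=(r_v)_{v\in S}$ in $(0,1/2]$. At an infinite place, let $[z]_r$ be the rotation-invariant probability measure on the circle $\{\sd_v(\cdot,z)=r_v\}$. At a finite place, let it be the Dirac mass at the point of chordal diameter $\max\{r_v,\sd_v(z,z)\}$ between $z$ and the Gauss point.

Put $x=\sd_v(z,w)$. The mean of $\log\sd_v(\cdot,w)$ for $[z]_r$ is $\log\max\{x,r_v\}$, plus $\frac12\log(1-\min\{x,r_v\}^2)$ if $v$ is infinite. Hence the truncated kernel
$$G^r_v(z,w)=-\log\max\{\sd_v(z,w),r_v\}+p_v(z)+p_v(w)\le G_v(z,w)$$
satisfies
\begin{equation}\label{e-reg}
\eta_v(r):=\sup_{z,w}|G_v([z]_r,w)-G_v^r(z,w)|\le Cr_v^\kappa .
\end{equation}
Put $\eta(r)=\sum_{S}N_v\eta_v(r)$ and $L(r)=\sum_SN_v\log(1/r_v)$.

\begin{lemma}\label{L-prod}
Let $b,b'$ be divisors, let $(r_a)$ be a Galois-invariant choice of radii, and put $\beta=\sum b_a[a]_{r_a}$. Then
\begin{align*}
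\langle\beta,b'\rangle&\le|b'|h(b)+|b|h(b')+\sum b_ab'_a(L(r_a)+C)+|b'|\sum b_a\eta(r_a),\\
\langle\beta,\beta\rangle&\le2|b|h(b)+\sum b_a^2(L(r_a)+C)+2|b|\sum b_a\eta(r_a).
\end{align*}
\end{lemma}
\begin{proof}
The product formula gives
$$\sum_vN_v\sum_{a\ne a'}b_ab'_{a'}G_v(a,a')=\sum_{a\ne a'}b_ab'_{a'}(h(a)+h(a')).$$
We may drop the places outside $S$, where $G_v\ge0$. On the diagonal, $G_v^r(a,a)\le\log(1/r_v)+C$ and $h(a)\ge-C$. With \eqref{e-reg} this proves the first inequality. The second follows from $\langle\beta,\beta\rangle\le\langle\beta,b\rangle+|b|\sum b_a\eta(r_a)$.
\end{proof}

\subsection{Admissible pairs}
\begin{definition}
Let $m=(m_v)_{v\in S}$ be probability measures and $t$ a real number. The pair $(m,t)$ is \emph{admissible} if
$$\e(m,t):=2t-\langle m,m\rangle\ge0$$
and $\langle m,b\rangle\le t+h(b)$ for every auxiliary divisor $b$.
\end{definition}

Admissibility is preserved by increasing $t$, and under weak limits by semicontinuity. Apply Lemma~\ref{L-prod} to $b=[F]$ with $r_v=\frac12|F|^{-1/\kappa}$, noting that $\sum b_ab'_a\le1/|F|$ for auxiliary $b'$. We obtain a constant $C_0$ such that
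\begin{equation}\label{e-adm}
([F]_r,\ \zeta+C_0s)\ \text{ is admissible whenever $F$ is $s$-small.}
\end{equation}
Small sequences exist by Northcott's theorem, so there are admissible pairs with $t=\zeta$.

Fix an admissible pair. For an algebraic point $a$ with orbit $F_a$, put
$$\Lambda_r(a)=t+h(a)-\sum_{v\in S}N_vG_v^r(m_v,[F_a]),$$
and define $\Lambda_0(a)$ in the same way with $G_v$. Then $0\le\Lambda_0\le\Lambda_r$, and $\Lambda_r$ increases with $r$. For an auxiliary divisor $c$, the definitions give
\begin{equation}\label{e-slack}
\sum_ac_a\Lambda_0(a)+\sum_{v\in S}N_v\int u_{c,v}\,dm_v=t-\zeta(c).
\end{equation}

\subsection{The key estimate}
\begin{proposition}\label{P-key}
Let $(m,t)$ be admissible. For every auxiliary divisor $c$ and every radius $r$,
\begin{equation}\label{e-k1}
\sum_ac_a\Lambda_r(a)\le t-\zeta(c)+\eta(r).
\end{equation}
For $b$, $(r_a)$ and $\beta$ as in Lemma~\ref{L-prod},
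\begin{multline}\label{e-k2}
\|\beta-|b|m\|^2+|b|^2\e(m,t)\\
\le\sum b_a^2(L(r_a)+C)+2|b|\sum b_a\big(\Lambda_{r_a}(a)+2\eta(r_a)\big).
\end{multline}
\end{proposition}
\begin{proof}
By \eqref{e-reg}, for every $z$,
\begin{equation}\label{e-min}
G^r_v(z,c)\ge\min G_v(\cdot,c)-\eta_v(r).
\end{equation}
Integrating against $m_v$ and summing gives \eqref{e-k1}. The left side of \eqref{e-k2} equals $\langle\beta,\beta\rangle-2|b|\langle\beta,m\rangle+2t|b|^2$. It remains to use Lemma~\ref{L-prod} and
\[\langle\beta,m\rangle\ge\sum b_a\big(t+h(a)-\Lambda_{r_a}(a)-\eta(r_a)\big).\qedhere\]
\end{proof}

\section{Quantitative equidistribution}\label{S3}

\subsection{Proof of Theorem~\ref{T1}}
Let $\e(s)$ be the supremum of $\e(m,t)$ over the admissible pairs with $t=\zeta+C_0s$. We may assume that the place under study lies in $S$. Adding one place with $p_v=0$ changes our constants by a bounded amount, and $N_v\ge1/[K:\Q]$.

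\begin{lemma}\label{L-par}
The first inequality of Theorem~\ref{T1} holds with $\e(s)$ in place of $1/W(s)$. If $\liminf_{s\to0}\e(s)=0$, then the measure $\mu_v$ exists and the same is true of \eqref{e-main}.
\end{lemma}
\begin{proof}
Let $m,m'$ be the regularizations \eqref{e-adm} of $[F],[F']$, and let $\bar m$ be their midpoint. Then
$$\tfrac14\|m-m'\|^2=\tfrac12\big(\langle m,m\rangle+\langle m',m'\rangle\big)-\langle\bar m,\bar m\rangle\le\e(\bar m,t).$$
So $(\bar m,t)$ is admissible and $\|m-m'\|^2\le4\e(s)$. Now use \eqref{e-cs} and $|\int\varphi\,d([F]-[F]_r)|\le r_v\Lip(\varphi)$. If $\liminf\e(s)=0$, it follows that all small sequences have one common limit, since test functions are dense. We then let $F'$ run through a small sequence.
\end{proof}

We now show that $\e(s)\le C/W(s)$. Let $t=\zeta+C_0s$ and $\zeta(c)\ge\zeta-s$. Apply \eqref{e-k2} with
$$b_a=\min\{c_a/s,1/\ell_a\},\qquad r_{a,v}=\tfrac12c_a^{2/\kappa}.$$
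Then $|b|=W_c(s)$, the first sum in \eqref{e-k2} is at most $C|b|$, and $\sum b_a\eta(r_a)\le C$. If $c_a^2>s$, then \eqref{e-k1} gives $\Lambda_{r_a}(a)\le Cc_a$. For the other points, \eqref{e-k1} with $r_v=\frac12s^{1/\kappa}$ gives
$$\sum_{c_a^2\le s}b_a\Lambda_{r_a}(a)\le s^{-1}\sum c_a\Lambda_r(a)\le C.$$
Hence $|b|^2\e(m,t)\le C|b|$, as required. Since $W(s)\le1/s$, this proves the first two assertions.

Suppose that $\zeta=0$, and let $(F_n)$ be small. Then $[F_n]\to\rho_v$ by \cite{FRL}, and semicontinuity gives $\liminf\min G_v(\cdot,[F_n])\ge0$. Thus $\zeta([F_n])\to0$, while $W_{[F_n]}(s)=1/s$ for large $n$. \qed

\subsection{Extremal divisors}\label{S-ext}
From now on $h$ is $h_\phi$, up to an additive constant. It is the height of a semipositive metric on $\mathcal O(1)$, for which a form $P$ of degree $n$ has norm $\|P\|_v(z)=|P(\tilde z)|_v\|\tilde z\|_v^{-n}e^{-np_v(z)}$. By \cite[Theorem~1.2]{Ba}, for every $t<\zeta$ there is a nonzero form of some degree $n\ge1$ with $\sum N_v\log\sup\|P\|_v\le-nt$.

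Put $c=n^{-1}\operatorname{div}P$. The functions $-n^{-1}\log\|P\|_v$ and $u_{c,v}$ differ by constants, so \eqref{e-smyth} gives $\zeta(c)\ge t$. We may therefore choose auxiliary divisors $c^n$ with $\zeta(c^n)\to\zeta$ and such that each coefficient $c^n_a$ has a limit $c_a$. We call the possibly infinite sum $c=\sum c_a[a]$ an \emph{extremal divisor}. Clearly $|c|\le1$ and $W\ge W_c$.

\begin{lemma}\label{L-ext}
If $|c|<1$, then $W(s)\ge(1-|c|)/s$. If $|c|=1$ and $(\mu,\zeta)$ is admissible, then $\Lambda_r(a)\le\eta(r)/c_a$, and $u_{c,v}$ vanishes on $\supp\mu_v$. If moreover $c$ has finite support, then $\zeta(c)=\zeta$.
\end{lemma}
\begin{proof}
Since $G_v(\rho_v,c^n)=0$, we have $h(c^n)\le-\zeta(c^n)\le C$. A point with $c_a^n\ge\delta$ thus has degree at most $1/\delta$ and height at most $C/\delta$, so it lies in a finite set independent of $n$. Choose $\delta<1$ with $\delta\log(e/\delta)\le s$. Each point outside that set contributes $c^n_a/s$ to $W_{c^n}(s)$, which proves the first assertion.

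The bound on $\Lambda_r$ is the limit of \eqref{e-k1}. If $|c|=1$, then $\sum|c^n_a-c_a|\to0$. As $G_v^r$ is bounded, \eqref{e-min} gives, on letting $r\to0$,
$$\min G_v(\cdot,c)\ge\limsup\min G_v(\cdot,c^n).$$
Now \eqref{e-slack} and Fatou's lemma give $\int u_{c,v}\,d\mu_v=0$, and the zero set of $u_{c,v}$ is closed. The last assertion follows from the same display and $h(c)\le\liminf h(c^n)$.
\end{proof}

If $|c|<1$, we are therefore in case (i) of Theorem~\ref{T2}. We assume from now on that $|c|=1$.

\section{Extremal divisors of infinite support}\label{S4}

\begin{proposition}\label{P-inf}
If $c$ has infinite support, then $W_c(s)\ge\log(1/s)$ for all small $s$. In particular $h_\phi$ is in case {\rm(i)}.
\end{proposition}

For $t\ge1$ put
$$V(t)=W_c(e^{-t}),\quad D(t)=\#\{\ell_a\le t\},\quad H(t)=\sum_{\ell_a\le t}\frac1{\ell_a},\quad\tau(t)=\sum_{\ell_a>t}c_a.$$
Comparing term by term gives
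\begin{equation}\label{e-count}
D(t)/t\le H(t)\le V(t)\le H(2t)+e^t\tau(2t),\qquad\tau(t)\le te^{1-t}V(t).
\end{equation}
We consider sequences $T\to\infty$ such that
\begin{equation}\tag{$*$}
V(2T)=O(T).
\end{equation}
Along such a sequence, $D(t)=O(T^2)$ and $\tau(t)\le e^{-t+o(T)}$ for $t\le2T$. The proposition rests on two lemmas.

\begin{lemma}\label{L-A}
We have $H(\infty)=\infty$. There is $\alpha_0>0$ such that, along any sequence satisfying $(*)$, eventually $D(T)\ge\alpha_0TH(T)$.
\end{lemma}

\begin{lemma}\label{L-B}
There is an absolute constant $\alpha_1>0$ such that, for each fixed $k\ge6$ and along any sequence satisfying $(*)$, eventually $D(T)\ge\alpha_1k^{2.1}D(T/k)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P-inf}]
Fix $k$ large. Suppose that $t$ is large and $V(4kt)\le4kt$. Then $V(t)\le H(2t)+o(1)\le2H(2t)$, and the lemmas give
$$V(4kt)\ge\frac{D(2kt)}{2kt}\ge\alpha_0\alpha_1k^{1.1}H(2t)\ge8kV(t).$$
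So $q(t)=V(t)/t$ satisfies $q(4kt)\ge\min\{1,2q(t)\}$ for all large $t$. As $q$ has a positive lower bound on each compact interval, $q\ge1$ eventually.
\end{proof}

\subsection{The contact set}
Write $\phi=[P_0:\dots:P_n]$ with coprime polynomials, and fix an infinite place, which we drop from the notation. The function $g=d^{-1}\log\max|P_i|$ is a potential of $\rho$. So $\rho$ is carried by the union $\cC$ of the curves $\{|R|=1\}$, where $R$ runs over the nonconstant quotients $P_i/P_j$.

Take an admissible pair $(\mu,\zeta)$ and, at each infinite place, replace $\mu$ by its balayage onto $\cC$. This lowers $G(\cdot,\mu)$, because $G(z,\cdot)$ is superharmonic off $\cC$. The pair thus remains admissible. The measure $\mu$ has finite energy, and by Lemma~\ref{L-ext} the function
$$u=u_c=g-\sum_{a\ne\infty}c_a\log\frac{|z-a|}{\sqrt{1+|a|^2}}+\text{const}\ \ge0$$
vanishes on $E=\supp\mu\subset\cC$. For $x\in E$, \eqref{e-min} gives $c_a\log^+(r/\sd(x,a))\le Cr$. Hence
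\begin{equation}\label{e-dist}
\sd(a,E)\ge c_a/C.
\end{equation}

At finite places $p_v$ is constant on chordal discs of some fixed radius, for which $\eta_v=0$. Use that radius at the finite places, and one number $r_a$ at all the infinite ones. For a divisor $b$ supported in $\supp c$, inequality \eqref{e-k2} and Lemma~\ref{L-ext} then give
\begin{equation}\label{e-en}
\sum_{v\mid\infty}N_v\|\beta_v-|b|\mu_v\|_v^2\le\sum b_a^2\Big(\log\frac1{r_a}+C\Big)+C|b|\sum\frac{b_ar_a}{c_a}.
\end{equation}

\subsection{The tangential derivative}
Outside a finite set $\Sigma\ni\infty$, the set $\cC$ is a finite disjoint union of analytic arcs. On each arc $\gamma$ we have $g=d^{-1}\log|P|$, with $P$ one of the $P_i$. The points $(z,\bar z)$, $z\in\gamma$, lie on an irreducible component of a curve $R(z)\bar R(w)=1$. Let $Y_\gamma$ be the compact Riemann surface of that component. Define meromorphic functions $\Phi_t$ on $Y_\gamma$ by
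$$\Phi_t\,dz=\tfrac1d\,d\log\big(P(z)\bar P(w)\big)-\sum_{\ell_a\le t,\ a\ne\infty}c_a\,d\log\big((z-a)(w-\bar a)\big).$$
Then $\deg\Phi_t\le C(D(t)+1)$. Along $\gamma$ we have $\Phi_t\,dz=2\,du_t$, where $u_t$ is $u$ with the terms $\ell_a>t$ deleted.

Add to $\Sigma$ the critical values of $z$ on each $Y_\gamma$, and its values at the zeros and poles of $P(z)$, $\bar P(w)$ and $w$. Over $\C\setminus\Sigma$ all the residues of $\Phi_t\,dz$ are then negative. So on any sheet above a closed disc $B\subset\C\setminus\Sigma$ of radius $r$,
\begin{equation}\label{e-res}
\sup_{\partial B}|\Phi_t|\ge c_a/r\qquad\text{if }a\in B,\ \ell_a\le t.
\end{equation}
The same bound holds if $w$ takes the value $\bar a$ on that sheet.

Fix $0<\delta\le1/2$, and choose disjoint compact subarcs of total $\mu$-mass at least $1-\delta$. Surround them by disjoint thin neighbourhoods, relatively compact in $\C\setminus\Sigma$, each meeting $\cC$ in one arc and stable under the reflection $z^*=\overline{w(z)}$ in that arc. Let $U$ be their union. On $U$, the function $\Phi_t$ has at most $2D(t)$ poles, namely the points $a$ and $a^*$. Fix $\chi\in\cC^\infty_c(U)$ with $0\le\chi\le1$ and $\int\chi\,d\mu\ge1-\delta$.

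\begin{lemma}\label{L-val}
For $T\ge1$, $0\le y_1<y_2\le T$ and any $t$,
$$\frac1{2\pi}\int_{\{y_1\le-\log|\Phi_t|\le y_2\}}\chi^2\,|\Phi_t'/\Phi_t|^2\le(2D(t)+C_\chi T)(y_2-y_1).$$
\end{lemma}
\begin{proof}
The sum of $\chi^2$ over the solutions of $\Phi_t=\xi$ is at most
$$2D(t)+\frac1{2\pi}\int\Delta(\chi^2)\log|\Phi_t-\xi|.$$
Averaging over $\arg\xi$ replaces the logarithm by $\log\max\{|\Phi_t|,|\xi|\}$. Since $\Phi_t$ is bounded in $L^1(\supp\chi)$, this has $L^1$ norm $O(T)$ when $e^{-T}\le|\xi|\le1$. Conclude by the change of variables $\xi=\Phi_t(z)$.
\end{proof}

\begin{lemma}\label{L-small}
Assume $(*)$ and fix $k\ge6$. Put $\ell=T/k$, $\tl_a=\max\{\ell_a,\ell\}$ and
$$X=\{x\in E\cap U:\ |x-a|\le e^{-0.6\tl_a}\text{ for some $a$ with }\ell_a\le T\}.$$
Then $\mu(X)\to0$, and eventually $|\Phi_T|\le e^{-T/3}$ on $(E\cap U)\setminus X$.
\end{lemma}
\begin{proof}
Let $x\in E\cap U$, and let $\gamma(y)$ be the arc through $x=\gamma(0)$, parametrized by length. Put
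$$J(r)=1+\sum_{|a-x|>r}c_a|a-x|^{-2}.$$
Average the inequality $u(\gamma(y))-u(x)\ge0$ over $|y|\le Mr$, where $M$ is a large constant and $r\le r_0$ is small. The function $g$ contributes $O(r^2)$. The mean of $\log|\gamma(y)-a|$ is at least $\log(Mr)$ minus an absolute constant. So a point with $|a-x|\le r$ contributes at most $-c_a$, and a point with $r<|a-x|\le2Mr$ at most $Cc_a$. By Taylor's formula, any other point contributes at most $Cc_ar^2(1+|a-x|^{-2})$. Therefore
\begin{equation}\label{e-J}
\sum_{|a-x|\le r}c_a\le Cr^2J(r),\qquad\text{and so}\qquad J(r/2)\le CJ(r).
\end{equation}
If $r\ge e^{-0.6T}$ and the annulus $r/2<|z-x|\le r$ contains no $a$ with $\ell_a\le2T$, then the bound on $\tau(2T)$ gives the stronger estimate $J(r/2)\le(1+e^{-T/2})J(r)$.

For $x\in X$, \eqref{e-J} shows that $J(2^{-j}r_0)\ge e^{0.2\ell}/C$ for some $j$ with $2^{-j}r_0\ge e^{-0.6T}$. On the other hand $J(r_0)\le C$. So at least a constant times $T$ of the dyadic annuli contain a point with $\ell_a\le2T$. Keeping the inner half of them, we find a constant $\alpha>0$ such that $B(x,e^{-\alpha T})$ contains at least $\alpha T$ such points.

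Since $D(2T)=O(T^2)$, the set $X$ is covered by $O(T)$ discs of radius $2e^{-\alpha T}$. By Cauchy--Schwarz and the finiteness of the energy,
$$\mu(X)^2\le O(T)\cdot(\mu\otimes\mu)\{|x-x'|\le4e^{-\alpha T}\}=O(T)\cdot o(1/T).$$

For the second assertion, note that $u_T\le C\tau(T)$ on $E\cap U$. The function $u_T$ is the sum of a Lipschitz function and a superharmonic one. Averaging $u\ge0$ over circles of radius $e^{-T}$ therefore gives $u_T\ge-C(e^{-T}+T\tau(T))$ on bounded sets. If $x\notin X$, the second derivative of $u_T\circ\gamma$ on $|y|\le\frac12e^{-0.6T}$ is bounded by
$$Ce^{1.2\ell}+CD(T)e^{0.2T}\le e^{0.2T+o(T)}.$$
Taylor's formula at the two ends of this interval yields $|\Phi_T(x)|=2|(u_T\circ\gamma)'(0)|\le e^{-0.4T+o(T)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{L-A}}
We use an elementary estimate. If a Lipschitz function $\psi$ vanishes somewhere on every circle of centre $a$ and radius at most $r$, then
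\begin{equation}\label{e-circ}
\big|\text{mean of $\psi$ on }\partial B(a,r)\big|^2\le C\int_{B(a,r)}|\nabla\psi|^2.
\end{equation}
Indeed, the right side bounds the squared oscillation on some circle of radius in $[r/2,r]$, and also the squared difference of the means on the two circles. By conformal invariance, \eqref{e-circ} holds for small chordal discs too.

Take $\delta=1/2$ and $k=6$, and put $\theta=\min\{1,\frac3T\log^+(1/|\Phi_T|)\}$. Under $(*)$, Lemmas~\ref{L-val} and~\ref{L-small} give
\begin{equation}\label{e-theta}
\int\chi\theta\,d\mu\ge\tfrac12-o(1),\qquad\|\chi\theta\|^2\le C\Big(\frac{D(T)}T+1\Big).
\end{equation}

Suppose that $H(\infty)<\infty$. Then $(*)$ holds and $D(T)=o(T)$. The Dirichlet integral of $\theta$ over the whole of $Y_\gamma$ is $O(T^{-1}\deg\Phi_T)=o(1)$. So $\theta$ differs from a constant by $o(1)$ in the Sobolev space $H^1(Y_\gamma)$. As $c$ has infinite support, it has a point $a\notin\Sigma$. Applying \eqref{e-res} and \eqref{e-circ} on a fixed small disc above $a$ shows that the constant tends to $0$. Thus $\|\chi\theta\|\to0$. This contradicts \eqref{e-theta}, because $\mu$ has finite energy.

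Now take $b_a=1/\ell_a$ for $\ell_a\le T$, and $r_a=\e_0c_a^2$ with $\e_0$ a small constant. By \eqref{e-en},
$$\|\beta-H(T)\mu\|_v^2\le CH(T).$$
By \eqref{e-res}, the function $\chi\theta$ vanishes somewhere on each chordal circle about $a$ of radius at most $r_a$. Call the chordal disc $B(a,r_a)$ \emph{bad} if the mean of $\chi\theta$ on its boundary exceeds $1/4$. Choose disjoint bad discs $B$ whose triples cover all the bad discs. By \eqref{e-circ}, there are at most $C\|\chi\theta\|^2$ of them.

For each chosen $B$, take a cutoff of bounded Dirichlet norm, equal to $0$ on $3B$ and to $1$ off $6B$. Let $\psi$ be the minimum of $\chi\theta$ and these cutoffs. Then $\|\psi\|\le C\|\chi\theta\|$ and $\int\psi\,d\beta\le H(T)/4$. By \eqref{e-dist}, $\psi=\chi\theta$ on $E$. So \eqref{e-cs} gives $H(T)/5\le C\|\chi\theta\|\sqrt{H(T)}$, whence $H(T)\le C(D(T)/T+1)$. As $H(T)\to\infty$, the lemma follows. \qed

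\subsection{Proof of Lemma~\ref{L-B}}
Take $\delta=k^{-3}$, keep the notation of Lemma~\ref{L-small}, and put $Q=D(T)/\ell$. By Lemma~\ref{L-A} and $(*)$, we have $Q\to\infty$ and $Q=O(T)$.

Let $f$ be the continuous function equal to $1$ on $(-\infty,1]$, to $x^{-0.55}$ on $[1,k/2]$ and to $0$ on $[k,\infty)$, and affine on $[k/2,k]$. Put
$$f_a=f(\tl_a/\ell),\qquad I=\frac6\ell\int_1^kD(x\ell)f'(x)^2\,dx .$$
At each infinite place we shall construct a Lipschitz function $\psi\ge0$ such that
\begin{equation}\label{e-psi}
\begin{gathered}
\|\psi\|^2\le I+(\delta+o(1))Q,\qquad\int\psi\,d\mu=o(1),\\
\psi\ge\chi(a)f_a-o(1)\ \text{ on }B(a,e^{-2\tl_a/3}),\quad\text{for }a\in U,\ \ell_a\le T.
\end{gathered}
\end{equation}

\emph{Step 1: away from the poles.} Put $\psi_0=\chi\cdot f(-3\log|\Phi_T|/\ell)$. Let $\Omega$ be the complement of the discs of radius $e^{-2\tl_a/3}$ about the poles $a,a^*$ of $\Phi_T$ in $U$. For $\ell\le t\le T$, the difference $\Phi_T-\Phi_t$ is a sum of $O(T^2)$ terms. On $\Omega\cap\supp\chi$, each term has supremum $O(e^{-\ell_a/3})$, and its derivative has $L^2$ norm $O(e^{-\ell_a/3})$. Hence, on that set,
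$$\sup|\Phi_T-\Phi_t|+\|\Phi_T'-\Phi_t'\|_{L^2}\le e^{-t/3+o(T)}.$$
Divide $[\ell,T]$ into a fixed number $N$ of equal parts, with endpoints $t_0<\dots<t_N$, and put $t_{N+1}=T$. Where $t_{j-1}\le-3\log|\Phi_T|\le t_j$, the last estimate lets us replace $\Phi_T$ by $\Phi_{t_{j+1}}$ with exponentially small relative error. By Lemma~\ref{L-val}, the integral $\frac1{2\pi}\int\chi^2|\Phi_T'/\Phi_T|^2$ over this part of $\Omega$ is at most
$$\tfrac13\big(2D(t_{j+1})+o(D(T))\big)(t_j-t_{j-1}).$$
Multiply by the supremum of $9f'(t/\ell)^2/\ell^2$ on $[t_{j-1},t_j]$, and sum over $j$. As $D$ is monotone and $f'^2$ has bounded variation, the result is at most $I+O_k(Q/N)+o(Q)$. The terms involving $\nabla\chi$ are $o(Q)$. For $N$ large enough we thus have
$$\frac1{2\pi}\int_\Omega|\nabla\psi_0|^2\le I+(\delta+o(1))Q.$$

\emph{Step 2: filling the holes.} Let the removed discs grow about their centres at unit logarithmic speed, for a time $\sqrt T$. Whenever two of them meet, including at the start, replace them by a disc that contains both and whose radius is the sum of their radii. The boundary circles sweep out disjoint annuli in $\Omega$. So at some time we have disjoint discs $B$, of radii $r_B$, covering the original ones and such that
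$$\sum_Br_B\int_{\partial B}|\nabla\psi_0|^2=O(Q/\sqrt T).$$
The oscillations $\omega_B$ of $\psi_0$ on the circles $\partial B$ then satisfy $\sum\omega_B^2=o(Q)$.

Inside each $B$, replace $\psi_0$ by the function that is affine on radii, agrees with $\psi_0$ on $\partial B$, and equals $\min_{\partial B}\psi_0$ at the centre. Then add $\max_B\omega_B\theta_B$, where $\theta_B$ is a standard cutoff equal to $1$ on $B$ and to $0$ off $2B$. The resulting function $\psi$ satisfies the energy bound in \eqref{e-psi}. Moreover $0\le\psi\le2$, and $\psi\ge\max_{\partial B}\psi_0$ on $B$. Only the discs meeting $\supp\chi$ matter, and their doubles lie in $U$.

Among the points $a$ such that $a$ or $a^*$ is a pole in $B$, let $a'$ have the least $\tl_a$. Then $r_B\le e^{-2\tl_{a'}/3+o(T)}$. Since $2/3>0.6$, the disc $2B$ misses $(E\cap U)\setminus X$. By Lemma~\ref{L-small}, $\psi$ therefore vanishes on $E\setminus X$, and $\int\psi\,d\mu=o(1)$. Finally, \eqref{e-res} gives $\sup_{\partial B}|\Phi_T|\ge e^{-\tl_{a'}/3-o(T)}$. As $f$ is nonincreasing and Lipschitz, the last part of \eqref{e-psi} follows.

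\emph{Step 3: a Hardy inequality.} For $\ell_a\le T$ take
$$r_a=e^{-1.01\tl_a},\qquad b_a=\frac{f_a}{1.01\,\tl_a},$$
and put $A=\sum b_af_a$. Then $A\le|b|\le Q$ and $r_a/c_a\le e^{-0.01\ell}$. So the right side of \eqref{e-en} is $A+o(Q)$. Testing with $\chi$ in \eqref{e-cs} gives $\sum b_a(1-\chi(a))\le(\delta+o(1))Q$. By \eqref{e-psi}, at each infinite place,
$$2A-(2\delta+o(1))Q\le2\int\psi\,d(\beta-|b|\mu)\le\|\psi\|^2+\|\beta-|b|\mu\|_v^2 .$$
Average over the infinite places with the weights $N_v$, whose sum is $1$. We get $A\le I+(3\delta+o(1))Q$. After summation by parts, this reads
$$\int_1^kD(x\ell)\Big[-\Big(\frac{f(x)^2}x\Big)'-6.06f'(x)^2\Big]dx\le4\delta D(T)$$
for large $T$. On $[1,k/2]$ the bracket equals
$$(2.1-6.06\cdot0.55^2)\,x^{-3.1}\ge\tfrac14x^{-3.1}.$$
On $[k/2,k]$ it is at least $-6.06(k/2)^{-3.1}$. Hence
$$\tfrac14D(\ell)\int_1^3x^{-3.1}dx\le\big(6.06\,(k/2)^{-2.1}+4k^{-3}\big)D(T),$$
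which proves the lemma. \qed

\section{Extremal divisors of finite support}\label{S5}

\subsection{Cantor's capacity}\label{S-cantor}
Let $\fX$ be a finite Galois-invariant set. For $v\in S$, let $E_v\subset\sP_v\setminus\fX$ be compact, nonpolar and stable under the local Galois group, and assume it is a finite union of strict affinoids when $v$ is finite. For $v\notin S$, let $E_v$ be the complement of the residue discs meeting $\fX$.

Let $\cG_v(z,a)$ be the Green function of $E_v$ with pole $a$. Put $\cG_v(a,a)=\lim_{z\to a}(\cG_v(z,a)+\log|z-a|_v)$, with $1/z$ in place of $z-a$ at infinity. Cantor's matrix is
$$\Gamma_{aa'}=\sum_vN_v\cG_v(a,a'),\qquad a,a'\in\fX,$$
where the sum is computed over $K(\fX)$. It is symmetric, Galois-invariant and nonnegative off the diagonal. The capacity of $(E_v)$ relative to $\fX$ exceeds one exactly when $\Gamma$ is negative definite.

We use Cantor's Fekete--Szeg\H o theorem (\cite{Ca}; see \cite[Theorem~6.3.2]{Ru}). It states that if $\Gamma$ is negative definite, then infinitely many algebraic points have all their conjugates in $E_v$ at the finite places, and in any prescribed neighbourhoods of $E_v$ at the infinite places.

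\begin{lemma}\label{L-id}
Let $b$ be an auxiliary divisor supported in $\fX$, and let $\beta_v$ be its balayage onto $E_v$. For every admissible pair $(m,t)$,
$$\|m-\beta\|^2+\e(m,t)+\Gamma(b,b)=2\sum b_a\Lambda_0(a)+2\sum_{v\in S}N_v\int\cG_v(\cdot,b)\,dm_v.$$
\end{lemma}
\begin{proof}
We have $\cG_v(\cdot,b)=G_v(\cdot,b-\beta_v)-k_v$, where $k_v=G_v(\beta_v,b-\beta_v)$. For $v\notin S$, both $G_v(\cdot,\beta_v)$ and $k_v$ vanish. Put $k=\sum N_vk_v$. The product formula gives $\Gamma(b,b)=2h(b)-\langle\beta,\beta\rangle-2k$. Both sides of the identity therefore equal $2(t+h(b)-\langle m,\beta\rangle-k)$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{T2}}
By Lemma~\ref{L-ext} and Proposition~\ref{P-inf}, case (i) holds unless there is an auxiliary divisor $c$ with $\zeta(c)=\zeta$. Let $c$ be any such divisor, and put $\fX=\supp c$, $u_v=u_{c,v}$ and $E_v=\{u_v=0\}$.

By \eqref{e-slack}, each $E_v$ carries a measure of finite energy. At a finite place, $u_v$ factors through the retraction onto a finite tree whose vertices are in $\fX$ or of type~II, and it is affine on each edge. So $E_v$ has the required form. The functions $\cG_v(\cdot,a)$ are also affine on these edges, and comparing them with $u_v$ on each edge gives $\cG_v(\cdot,a)\le Cu_v$.

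\emph{Suppose that $\Gamma$ is negative definite.} Fix an infinite place $v$ and a point $x\in\sP_v$. Remove from $E_v$ small open discs about $x$ and $\bar x$. Since points are polar, the matrix remains negative definite. The Fekete--Szeg\H o theorem, \eqref{e-smyth} and Northcott's theorem then give a small sequence converging at $v$ to a measure whose support omits $x$. Choosing $x$ in the support of the limit of some small sequence, we obtain (ii).

\emph{Suppose that $\Gamma$ is not negative definite.} By the Perron--Frobenius theorem and Galois averaging, there is an auxiliary divisor $b$ supported in $\fX$ with $\Gamma(b,b)\ge0$. At the infinite places, replace $E_v$ by $E_v^s=\{u_v\le\sqrt s\}$. Denote the new Green functions and matrix by $\cG^s_v$ and $\Gamma^s$.

Off $\fX$, the function $u_v$ is locally a maximum of finitely many real-analytic functions. Thus $E_v$ is the disjoint union of a finite set $\Pi$ and a nonempty finite union $E_v'$ of nondegenerate continua. By \L ojasiewicz's inequality \cite[Theorem~6.4]{BM}, $E_v^s$ lies within distance $r=s^\alpha$ of $E_v$, for some $\alpha>0$ and all small $s$.

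The difference $\cG_v(\cdot,b)-\cG_v^s(\cdot,b)$ is bounded and harmonic off $E_v^s$. Its boundary values are $O(\sqrt r)$ near $E'_v$, by Beurling's estimate, and $O(1)$ near $\Pi$. Comparing it with the Green functions of $E_v'$ with poles in $\Pi$, divided by $\log(1/r)$, shows that it is $O(1/\log(1/r))$ on $\fX$. Hence
$$\Gamma^s(b,b)\ge-C/\log(1/s).$$
Also $\cG_v^s(\cdot,b)\le C(1+u_v)$, and this function vanishes quasi-everywhere on $E_v^s$. So $\cG_v^s(\cdot,b)\le Cu_v/\sqrt s$ quasi-everywhere. Lemma~\ref{L-id} and \eqref{e-slack} now give
$$\e(s)\le C\sqrt s+C/\log(1/s).$$
By Lemma~\ref{L-par} we are in case (i). \qed

\section{Two examples}\label{S6}

\subsection{The Zhang--Zagier height}
We have $h_{\rm ZZ}=2h_\phi$ for $\phi=[1:z:1-z:z(1-z)]$. To prove Corollary~\ref{C-zz}, it suffices to show that no auxiliary divisor $c$ satisfies $\zeta(c)=\zeta$.

Suppose that one does. We may sweep an admissible measure onto the circles $|z|=1$ and $|1-z|=1$, which carry $\rho_\infty$. So $u_{c,\infty}$ vanishes on a nonpolar subset of their union, and hence on an arc, by analyticity. Using $z\mapsto1-z$, we may assume that the arc lies in $|z|=1$, and that $g=\theta\log|z-1|$ on it with $\theta\in\{0,\frac12\}$. Then
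$$\sum_{a\ne\infty}c_a\,d\log\big((z-a)(z^{-1}-\bar a)\big)=\theta\,d\log\big((z-1)(z^{-1}-1)\big)$$
identically. Comparing residues gives $\supp c\subset\{0,1,\infty\}$. So \eqref{e-smyth} applies to the primitive sixth roots of unity, at which $h_{\rm ZZ}$ vanishes. This gives $\zeta_{\rm ZZ}\le0$, contradicting \cite{Za}. \qed

\subsection{Proof of Theorem~\ref{T3}}
The quantity $4h_\phi(F)-\log54$ is the mean over $F$ of
$$\log^+|2z^2-1|+\log^+\Big|1-\frac{z(z+1)}3\Big|+2\sum_p\log^+|6z^2|_p .$$
The $p$-adic term vanishes on the disc $E_p$ of radius $|6|_p^{-1/2}$. These radii have product $\sqrt6$.

The first term vanishes on $\{|z|^4\le\re z^2\}=\cL\cup(-\cL)$, where $\cL$ is the right loop of this lemniscate. With $w=z(z+1)$, the second term vanishes when $|w|^2\le6\re w$. This holds on $\cL$, where $|w|^2\le4|z|$ and $\re w\ge|z|/\sqrt2$. On $-\cL$ we have $\re w\le0$, so it holds only at $0$ and $-1$. The archimedean terms thus vanish exactly on
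$$E_\infty=\cL\cup\{-1\}.$$

Write $1/(\sqrt2z)=-\cos\omega$. The complement of $\cL$ corresponds to the strip $|\re\omega|<3\pi/4$ modulo sign, which $\cos(2\omega/3)$ maps conformally onto the right half-plane. Near $z=\infty$ this map is $\frac12-1/(\sqrt6z)+\cdots$. So $\cL$ has capacity $1/\sqrt6$, and $\Gamma=0$ for $\fX=\{\infty\}$. The Fekete--Szeg\H o theorem, applied to neighbourhoods of $E_\infty$, shows that $\zeta([\infty])=\zeta$. We are therefore in case (i), and Lemma~\ref{L-id} identifies $\mu_\infty$ with the equilibrium measure of $\cL$.

Now take $\fX=\{\infty,1\}$ and $S=\{\infty,2,3\}$. Remove the disc $|z-1|_p<1$ from each $E_p$. For small $\varrho>0$, replace $E_\infty$ by
$$E'=(\cL\setminus B(1,\varrho))\cup\overline B(-1,s^2),$$
and put $L=\log(1/s)$. The finite places contribute $-\log\sqrt6$ to $\Gamma_{\infty\infty}$, and nothing to the other entries. Let $\cG_0$, $\cG_1$ and $\cG$ be the Green functions of $\cL$, of $\cL\setminus B(1,\varrho)$ and of $E'$.

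The set $\cL\setminus B(1,\varrho)$ lies in the unit disc, and contains a disc of fixed size at distance $\varrho$ from $1$. Comparison with these two discs and Harnack's inequality give
\begin{itemize}
\item $\cG_1(z,\infty)\asymp\varrho$ on $B(1,\varrho/2)$, and $\cG_1(1,1)=\log\varrho+O(1)$;
\item $\cG_1(z,w)=O(\varrho)$ for $z\in B(1,\varrho)$ and $w$ away from $1$.
\end{itemize}
We have $\mu_\infty(B(1,\varrho))\asymp\varrho$, since $\partial\cL$ is analytic at $1$. Hence
$$\cG_1(w,\infty)-\cG_0(w,\infty)=\int\cG_1(w,z)\,d\mu_\infty(z)$$
is $O(\varrho^2)$ away from $1$, and is $\asymp\varrho^2$ at infinity. For $a\in\fX$, the maximum principle gives
$$\cG_1(w,a)-\cG(w,a)\asymp\cG_1(-1,a)\,\cG_1(w,-1)/L\qquad(w\notin E').$$
It shows in the same way that $\overline B(-1,s^2)$ has harmonic measure $\asymp1/L$ seen from infinity. Altogether,
$$\Gamma_{11}=\log\varrho+O(1),\qquad\Gamma_{1\infty}\asymp\varrho,\qquad\Gamma_{\infty\infty}=A_1-A_2,$$
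with $A_1\asymp\varrho^2$ and $A_2\asymp1/L$. By continuity, the largest eigenvalue of $\Gamma$ vanishes for some $\varrho\asymp L^{-1/2}$. The corresponding null vector is
$$b=(1-y)[\infty]+y[1],\qquad y\asymp L^{-1/2}/\log L.$$

The matrix becomes negative definite when $E'$ is replaced by any small neighbourhood. So there are orbits $F_n$, with $|F_n|\to\infty$, that approach $E'$ and lie in the modified sets $E_p$. They satisfy $\limsup h(F_n)\le\zeta+Cs^2$, and are thus eventually $s$-small.

Along a subsequence, $([F_n],h(F_n))$ converges to an admissible pair $(m,t)$ with $m$ carried by these sets. For $a\in\fX$, the product formula gives $\Lambda_0(a)=\lim\sum_{v\notin S}G_v([F_n],a)=0$. By Lemma~\ref{L-id}, $m_\infty$ is the balayage of $b$ onto $E'$.

In particular $m_\infty(\overline B(-1,s^2))\ge1/(CL)$. Take $\varphi_s\ge0$ equal to $1$ on this disc, supported in $B(-1,1/2)$, and such that $\|\varphi_s\|^2\le C/L$. This gives the first inequality of the theorem.

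For the second, take $0\le\varphi_0\le1$ supported in $B(1,1/2)$ and equal to $1$ near $1$. Green's formula and the estimates above give
\begin{align*}
\int\varphi_0\,dm_\infty&=y+\frac1{2\pi}\int\cG(\cdot,b)\,\Delta\varphi_0\\
&=y+(1-y)\int\varphi_0\,d\mu_\infty+O(1/L).
\end{align*}
Since $\int\varphi_0\,d\mu_\infty<1$ and $1/L=o(y)$, the theorem follows. \qed

\begin{thebibliography}{BMQS}
\bibitem[BR]{BR} M. Baker, R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, AMS, 2010.
\bibitem[Ba]{Ba} F. Balla\"y, \emph{Successive minima and asymptotic slopes in Arakelov geometry}, Compos. Math. 157 (2021), 1302--1339.
\bibitem[BS]{BS} F. Balla\"y, M. Sombra, \emph{Approximation of adelic divisors and equidistribution of small points}, arXiv:2407.14978.
\bibitem[BM]{BM} E. Bierstone, P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.
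\bibitem[Bi]{Bi} Yu. Bilu, \emph{Limit distribution of small points on algebraic tori}, Duke Math. J. 89 (1997), 465--476.
\bibitem[BMQS]{BMQS} J. I. Burgos Gil, R. Menares, B. Qu, M. Sombra, \emph{Closing the gap around the essential minimum of height functions with linear programming}, arXiv:2601.18978.
\bibitem[BPRS]{BPRS} J. I. Burgos Gil, P. Philippon, J. Rivera-Letelier, M. Sombra, \emph{The distribution of Galois orbits of points of small height in toric varieties}, Amer. J. Math. 141 (2019), 309--381.
\bibitem[Ca]{Ca} D. Cantor, \emph{On an extension of the definition of transfinite diameter and some applications}, J. Reine Angew. Math. 316 (1980), 160--207.
\bibitem[DNS]{DNS} C. D'Andrea, M. Narv\'aez-Clauss, M. Sombra, \emph{Quantitative equidistribution of Galois orbits of small points in the $N$-dimensional torus}, Algebra Number Theory 11 (2017), 1627--1655.
\bibitem[FRL]{FRL} C. Favre, J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335 (2006), 311--361; corrigendum, 339 (2007), 799--801.
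\bibitem[OSS]{OSS} B. Orloski, N. Sardari, A. Smith, \emph{New lower bounds for the Schur--Siegel--Smyth trace problem}, arXiv:2401.03252.
\bibitem[Ru]{Ru} R. Rumely, \emph{Capacity theory on algebraic curves}, Lecture Notes in Math. 1378, Springer, 1989.
\bibitem[SS]{SS} E. Sandier, S. Serfaty, \emph{Vortices in the magnetic Ginzburg--Landau model}, Birkh\"auser, 2007.
\bibitem[Sm]{Sm} C. Smyth, \emph{On the measure of totally real algebraic integers II}, Math. Comp. 37 (1981), 205--208.
\bibitem[SUZ]{SUZ} L. Szpiro, E. Ullmo, S. Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. 127 (1997), 337--347.
\bibitem[Ya]{Ya} J. W. Yap, \emph{Quantitative equidistribution of small points for canonical heights}, arXiv:2410.21679.
\bibitem[Yu]{Yu} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. 173 (2008), 603--649.
\bibitem[Za]{Za} D. Zagier, \emph{Algebraic numbers close to both $0$ and $1$}, Math. Comp. 61 (1993), 485--491.
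\end{thebibliography}
\end{document}
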